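\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BM}{\mathsf{H}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\lk}{\mathrm{lk}}
\DeclareMathOperator*{\tc}{tc}

\title[Minimal simplicial resolutions]{Golodness and polyhedral products of simplicial complexes with minimal simplicial resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

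\begin{document}

\begin{abstract}
Suppose that the Stanley-Reisner ring of a simplicial complex $K$ has, over the integers, a minimal free resolution supported on a simplicial complex. We show that Golodness of $K$ is equivalent to each of the following: the union of two disjoint minimal non-faces always contains a third; the moment-angle complex $\Z_K$ has the homotopy type of a wedge of spheres; the Bahri-Bendersky-Cohen-Gitler splitting of every polyhedral product $\Z_K(C\underline{X},\underline{X})$ holds without suspending; the fat wedge filtration of $\RZ_K$ is trivial. Iriye and Kishimoto proved this when the supporting complex is a simplex. We also prove a local version for resolutions over a field, and we show that the theorem fails for resolutions supported on polytopes.
\end{abstract}

\maketitle

\baselineskip 17pt

\section{Introduction}

Golod rings are the rings whose residue field has the largest Betti numbers allowed by Serre's inequality, and Golod \cite{G} characterized them by the vanishing of Massey products. We study this property for Stanley-Reisner rings. Let $K$ be a simplicial complex on $[m]=\{1,\ldots,m\}$ with minimal non-faces $N_1,\ldots,N_r$, and let $\Bbbk$ be a non-zero commutative ring. Writing $v_I=\prod_{i\in I}v_i$, the Stanley-Reisner ring is
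$$\Bbbk[K]=\Bbbk[v_1,\ldots,v_m]/(v_{N_1},\ldots,v_{N_r}).$$

\begin{definition}
We call $\Bbbk[K]$ Golod if its Koszul homology $\mathrm{Tor}_{\Bbbk[v_1,\ldots,v_m]}(\Bbbk[K],\Bbbk)$ has no non-trivial product or higher Massey product of classes of positive degree.
\end{definition}

The Koszul homology is the cohomology of the moment-angle complex $\Z_K$ \cite{BBP}, so $\Bbbk[K]$ is Golod whenever $\Z_K$ is a suspension. The converse is false by an example of Iriye and Yano \cite{IY}. This leads to the following problem.

\begin{problem}
\label{problem}
For which $K$ can Golodness be read off from the minimal non-faces and, at the same time, force $\Z_K$ and the other polyhedral products over $K$ to split?
\end{problem}

Iriye and Kishimoto \cite{IK2} showed that complexes with minimal Taylor resolutions have these properties. The algebraic half of their theorem has since been extended considerably. Katth\"an \cite{K} showed that a generic monomial ideal is Golod once the product on its Koszul homology is trivial. Frankhuizen characterized Golodness combinatorially for rooted rings \cite{F1}, and then for all rings in the following class \cite{F2}.

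For $\sigma\subset[r]$ put $N_\sigma=\bigcup_{i\in\sigma}N_i$. The Taylor resolution of $\Bbbk[K]$ is the free $\Bbbk[v_1,\ldots,v_m]$-module on symbols $t_\sigma$, $\sigma\subset[r]$, with differential $dt_\sigma=\sum_{i\in\sigma}\pm v_{N_\sigma-N_{\sigma-i}}t_{\sigma-i}$.

\begin{definition}
A simplicial complex $\Delta$ on $[r]$ supports a minimal resolution of $\Bbbk[K]$ if the symbols $t_\sigma$ with $\sigma\in\Delta$ span a resolution of $\Bbbk[K]$ whose differential vanishes modulo $(v_1,\ldots,v_m)$. If there is such a $\Delta$, we say that $K$ has a minimal simplicial resolution over $\Bbbk$.
\end{definition}

The Taylor resolution is the case in which $\Delta$ is a simplex. Other examples over $\mathbb{Z}$ are the polarizations of generic monomial ideals, which are resolved by their Scarf complexes \cite{BPS}, and the ideals with a minimal Lyubeznik or rooted resolution \cite{N}. Every acyclic complex occurs as $\Delta$ (Example \ref{RP2}).

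In this paper we extend the topological half of the theorem of Iriye and Kishimoto to this whole class. The terms in (4) and (5) are explained in Section \ref{polyhedral}.

\begin{theorem}
\label{main}
Suppose that $\Delta$ supports a minimal resolution of $\mathbb{Z}[K]$. The following are equivalent:
\begin{enumerate}
\item $\Bbbk[K]$ is Golod;
\item whenever two minimal non-faces of $K$ are disjoint, their union contains a third one;
\item $\Z_K$ has the homotopy type of a wedge of spheres;
\item for all pointed CW complexes $\underline{X}=\{X_i\}_{i=1}^m$,
$$\Z_K(C\underline{X},\underline{X})\simeq\bigvee_{\emptyset\ne I\subset[m]}|\Sigma K_I|\wedge\widehat{X}^I;$$
\item the fat wedge filtration of $\RZ_K$ is trivial.
\end{enumerate}
When they hold, we have
\begin{equation}
\label{formula}
\Z_K(C\underline{X},\underline{X})\simeq\bigvee_{\emptyset\ne\sigma\in\Delta}\Sigma^{|N_\sigma|-|\sigma|}\widehat{X}^{N_\sigma},\qquad\Z_K\simeq\bigvee_{\emptyset\ne\sigma\in\Delta}S^{2|N_\sigma|-|\sigma|}.
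\end{equation}
\end{theorem}

The hypothesis in \cite{F2} concerns only one field. In that generality we prove the following, where localization at $0$ means rationalization.

\begin{theorem}
\label{local}
Suppose that $K$ has a minimal simplicial resolution over a field $\Bbbk$ of characteristic $p\ge0$. Then {\rm(1)} and {\rm(2)} above are equivalent, and they hold if and only if $\Z_K$ is $p$-locally a wedge of spheres.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If the Taylor resolution is minimal, no minimal non-face lies in the union of two others. Then (2) says that any two minimal non-faces meet, and we recover the theorem of \cite{IK2}.
\item Condition (2) is known as the gcd condition. Its equivalence with (1) over a field is Frankhuizen's theorem \cite{F2}, which we do not use. What is new here is that it implies the topological conditions.
\item The closest topological results are those of Tril \cite{T}, who showed that $\Z_K$ and $\RZ_K$ are suspensions if any two minimal non-faces meet, and of Amelotte and Briggs \cite{AB}, who obtain wedges of spheres from linearity conditions on the resolution. We allow disjoint minimal non-faces and assume no linearity.
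\item The localization in Theorem \ref{local} cannot be removed (Example \ref{RP2}). Theorem \ref{main} fails if $\Delta$ is allowed to be a polygon, since (2) no longer implies (1) (Example \ref{pentagon}). We do not decide whether (1) implies (3) for such cellular resolutions.
\end{enumerate}
\end{remark}

The proof in \cite{IK2} uses that every full subcomplex of $K$ is contractible or is carried by a join of boundaries of simplices. We use a different mechanism. Minimality makes the star of each face of $\Delta$ a wedge summand of certain subquotients of $\Delta$ (Section \ref{minimality}). Under (2), the projections belonging to faces with disjoint supports are orthogonal, and this kills the stable homotopy analogues of Massey products (Section \ref{words}). The resulting stable classes have supports of small dimension in a diagonal arrangement complement, so they desuspend (Section \ref{diagonal}).

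Diagonal arrangements were related to Stanley-Reisner rings by Peeva, Reiner and Welker \cite{PRW}, and to polyhedral products by Dobrinskaya \cite{D}, Beben and Grbi\'c \cite{BG} and Tril \cite{T}. The idea of mapping the suspension of such a complement to $\RZ_K$ is suggested by these works.

Throughout, ghost vertices are allowed and $K_I$ is the full subcomplex on $I$. We write $2^S$ for the simplex on a finite set $S$ and $\partial S$ for its boundary.

\section{Minimality of simplicial resolutions}
\label{minimality}

In this section we translate the hypothesis into statements about finite CW complexes, and we prove that (1) implies (2).

For $V\subset[m]$ put $\Delta(V)=\{\sigma\in\Delta\mid N_\sigma\subset V\}$. In a multidegree with support $V$, the span of the $t_\sigma$, $\sigma\in\Delta$, is the augmented chain complex of $\Delta(V)$. This gives the following criterion over any ring.

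\begin{proposition}
[Bayer, Peeva and Sturmfels \cite{BPS}]
\label{criterion}
The complex $\Delta$ supports a minimal resolution of $\Bbbk[K]$ if and only if $\Delta(V)$ is $\Bbbk$-acyclic for every $V\notin K$, and $N_{\sigma-i}\ne N_\sigma$ for all $i\in\sigma\in\Delta$.
\end{proposition}

A finite complex is acyclic over a field of characteristic $p$ if and only if it is acyclic over $\mathbb{Z}_{(p)}$, where $\mathbb{Z}_{(0)}=\mathbb{Q}$. To treat both theorems together, we let $\Lambda$ be $\mathbb{Z}$ or $\mathbb{Z}_{(p)}$, and we assume until the end of Section \ref{diagonal} that $\Delta$ supports a minimal resolution of $\Lambda[K]$. Homology has coefficients in $\Lambda$, and an \emph{equivalence} is a map inducing an isomorphism in homology. We put $\Pi_*(Y)=\pi^s_*(Y)\otimes\Lambda$. Equivalences induce isomorphisms on $\Pi_*$.

We write $Y^+$ for the one-point compactification of $Y$. Let $L$ be a simplicial complex on a finite set $E$, possibly without any faces. Put
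$$O(L)=\{z\in[0,\infty)^E\mid\{e\mid z_e=0\}\in L\},\qquad L^\sharp=O(L)^+.$$
Apart from the basepoint, $L^\sharp$ has one cell of dimension $|E-x|$ for each $x\in L$. Its reduced cellular chain complex is the augmented cochain complex of $L$, so
$$\widetilde{H}_i(L^\sharp)\cong\widetilde{H}^{|E|-i-1}(L).$$
We have $(L_1*L_2)^\sharp=L_1^\sharp\wedge L_2^\sharp$. A subcomplex $L'\subset L$ on the same set $E$ gives a collapse map $L^\sharp\to L'^\sharp$. For $g\in E$, regard the deletion and the link of $g$ as complexes on $E-g$. Then $L^\sharp$ is the mapping cone of the collapse $\dl_L(g)^\sharp\to\lk_L(g)^\sharp$.

For a functor $M$ from the poset of subsets of $E$ to pointed CW complexes, let $\tc_{x\subset E}M(x)$ be its total cofiber, that is, its iterated reduced mapping cone. The order of iteration is immaterial, and objectwise equivalences induce equivalences of total cofibers. Let $\chi_L(x)$ be $S^0$ for $x\in L$ and a point otherwise. Then $\tc_x\chi_L(x)=L^\sharp$. We also use the standard fact that, if the $M(x)$ are subcomplexes of $M(E)$ with $M(x\cap x')=M(x)\cap M(x')$, then the natural map
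\begin{equation}
\label{quotient}
\tc_{x\subset E}M(x)\to M(E)\Big/\bigcup_{e\in E}M(E-e)
\end{equation}
is a homotopy equivalence.

Let $\langle\Delta(V)\rangle=\{z\in[0,\infty)^r\mid\{i\mid z_i>0\}\in\Delta(V)\}^+$. This is the unreduced suspension of $\Delta(V)$, with one cell of dimension $|\tau|$ for each face $\tau$. For $P\subset V$ put
$$Q(P,V)=\langle\Delta(V)\rangle\Big/\bigcup_{i\in P}\langle\Delta(V-i)\rangle.$$
The cells of $Q(P,V)$ other than the basepoint are the faces $\tau\in\Delta$ with $P\subset N_\tau\subset V$.

\begin{lemma}
\label{model}
Let $P,V\subset[m]$ be disjoint, and let $L=\{G\subset P\mid G\cup V\in K\}$. There are equivalences, natural in $V$,
$$L^\sharp\longleftarrow\tc_{G\subset P}\langle\Delta(G\cup V)\rangle\longrightarrow Q(P,P\cup V).$$
\end{lemma}

\begin{proof}
The space $\langle\Delta(W)\rangle$ is $S^0$ for $W\in K$, and it is acyclic for $W\notin K$ by Proposition \ref{criterion}. So there is a natural equivalence $\langle\Delta(W)\rangle\to\chi_K(W)$, which induces the left map. The right map is \eqref{quotient}.
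\end{proof}

For $i\in\sigma\in\Delta$ put $P_\sigma^i=N_i-N_{\sigma-i}$. These sets are disjoint, and they are non-empty by Proposition \ref{criterion}. Put
$$P_\sigma=\bigsqcup_{i\in\sigma}P_\sigma^i,\qquad T_\sigma=N_\sigma-P_\sigma,\qquad S_\sigma=\{G\subset P_\sigma\mid T_\sigma\cup G\in K\}.$$
The next lemma is the basic consequence of minimality.

\begin{lemma}
\label{split}
If $P_\sigma\subset P\subset V$, then the cells $\tau\supset\sigma$ form a wedge summand of $Q(P,V)$.
\end{lemma}

\begin{proof}
The cells not containing $\sigma$ clearly form a subcomplex. Let $i\in\sigma\subset\tau\in\Delta$. Then $\emptyset\ne P_\tau^i\subset P_\sigma^i\subset P$, and $P^i_\tau$ is disjoint from $N_{\tau-i}$. So every face of $\tau$ that omits $i$ is collapsed in $Q(P,V)$. Thus the cells containing $\sigma$ also form a subcomplex.
\end{proof}

Let $e_\sigma\colon Q(P,V)\to Q(P,V)$ be the identity on this summand and constant on the other one. It commutes with the inclusions given by enlarging $V$ and with the quotient maps given by enlarging $P$. If $P_\sigma\cup P_\tau\subset P$ and $\sigma\cup\tau\notin\Delta$, then $e_\sigma e_\tau$ is constant.

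\begin{lemma}
\label{sphere}
For $\emptyset\ne\sigma\in\Delta$, the complex $S_\sigma$ is the join of the spheres $\partial P_\sigma^i$, $i\in\sigma$. Moreover, $Q(P_\sigma,N_\sigma)$ is the wedge of the sphere $S^{|\sigma|}$ given by the cell $\sigma$ and an acyclic complex.
\end{lemma}

\begin{proof}
Since $N_i\subset T_\sigma\cup P^i_\sigma$, the complex $S_\sigma$ lies in this join, which is a sphere of dimension $|P_\sigma|-|\sigma|-1$. By minimality, $\sigma$ is the only cell of $Q(P_\sigma,N_\sigma)$ containing $\sigma$. So $S^{|\sigma|}$ is a wedge summand by Lemma \ref{split}, and Lemma \ref{model} gives $\widetilde{H}^{|P_\sigma|-|\sigma|-1}(S_\sigma)\ne0$. A proper subcomplex of a sphere has no cohomology in the top degree, so $S_\sigma$ is the whole join. By Lemma \ref{model} again, the other summand is acyclic.
\end{proof}

Setting the coordinates in $T_\sigma$ equal to zero embeds $O(S_\sigma)$ as a closed subset of $O(K_{N_\sigma})$. Let $[\sigma]\in\widetilde{H}_{|\sigma|}(K_{N_\sigma}^\sharp)$ be the image of a generator of $\widetilde{H}_{|\sigma|}(S_\sigma^\sharp)\cong\Lambda$. For every facet $G$ of $S_\sigma$, the set $T_\sigma\cup G$ is a facet of $K_{N_\sigma}$ with $|N_\sigma|-|\sigma|$ elements, and its dual cochain represents $[\sigma]$ up to a unit.

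\begin{lemma}
\label{basis}
For $\emptyset\ne W\subset[m]$, the classes $[\sigma]$ with $N_\sigma=W$ form a basis of $\widetilde{H}_*(K_W^\sharp)$, and hence of $\widetilde{H}^*(K_W)$.
\end{lemma}

\begin{proof}
By minimality, $Q(W,W)$ is a wedge of spheres indexed by these $\sigma$. The map $S_\sigma^\sharp\to K_W^\sharp$ is the inclusion of the total cofiber of the face $\{G\supset T_\sigma\}$ of the cube of subsets of $W$. So under Lemma \ref{model} it corresponds to the quotient map $Q(P_\sigma,W)\to Q(W,W)$, which is the identity on the cell $\sigma$.
\end{proof}

\begin{proposition}
\label{gcd}
If $\Bbbk[K]$ is Golod, then {\rm(2)} holds. If {\rm(2)} holds and $\sigma,\tau\in\Delta$ are non-empty with $N_\sigma\cap N_\tau=\emptyset$, then $\sigma\cup\tau\notin\Delta$.
\end{proposition}

\begin{proof}
Let $N_i$ and $N_j$ be disjoint. Their union contains no third minimal non-face exactly when $K_{N_i\cup N_j}=\partial N_i*\partial N_j$. In that case, as in \cite{IK2}, a product of two spheres is a retract of $\Z_K$, so $\Bbbk[K]$ is not Golod by Theorem \ref{BBP} below. If $\{i,j\}\in\Delta$, then we are in that case by Lemma \ref{sphere}. This gives the second assertion.
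\end{proof}

\section{Polyhedral products}
\label{polyhedral}

In this section we collect what we need about polyhedral products. For pointed CW complexes $\underline{X}=\{X_i\}_{i=1}^m$ with reduced cones $CX_i$, put
$$\Z_K(C\underline{X},\underline{X})=\bigcup_{F\in K}\Big(\prod_{i\in F}CX_i\times\prod_{i\notin F}X_i\Big),\qquad\widehat{X}^I=\bigwedge_{i\in I}X_i.$$
Taking all $X_i=S^1$ gives $\Z_K$, and taking all $X_i=S^0$ gives the real moment-angle complex $\RZ_K\subset[-1,1]^m$. Bahri, Bendersky, Cohen and Gitler \cite{BBCG} proved that the splitting in Theorem \ref{main} (4) holds for every $K$ after one suspension.

We take $1$ as the basepoint of $S^0=\{\pm1\}$. For $\emptyset\ne J\subset[m]$, put $R_J=\RZ_{K_J}\subset[-1,1]^J$, and let $R_J'$ be the set of points of $R_J$ with some coordinate equal to $1$. The fat wedge filtration of $\RZ_K$ is given by $\RZ_K^i=\bigcup_{|J|=i}R_J$, where $R_J$ is embedded by using basepoints.

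The cubes of $R_J$ containing $(-1,\ldots,-1)$ form a cone over their intersection with $R_J'$, and this intersection is a cubical subdivision of $|K_J|$. Let $\varphi_J\colon|K_J|\to R_J'$ be the inclusion. Then $R_J$ is the mapping cone of $\varphi_J$. For $a\in J$, the restriction of $\varphi_J$ to $|K_{J-a}|$ is the composite
\begin{equation}
\label{restrict}
|K_{J-a}|\xrightarrow{\varphi_{J-a}}R_{J-a}'\times\{-1\}\subset R_J'.
\end{equation}
Following \cite{IK1}, the fat wedge filtration is called trivial if every $\varphi_J$ is null homotopic.

\begin{theorem}
[Iriye and Kishimoto \cite{IK1}]
\label{FWF}
Condition {\rm(5)} of Theorem \ref{main} implies condition {\rm(4)}, for any simplicial complex $K$.
\end{theorem}

\begin{theorem}
[Baskakov, Buchstaber and Panov \cite{BBP}; see also \cite{BP}]
\label{BBP}
The Koszul homology of $\Bbbk[K]$ is isomorphic to $H^*(\Z_K;\Bbbk)$, compatibly with products and Massey products. In particular, $\Bbbk[K]$ is Golod if $\Z_K$ is a suspension.
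\end{theorem}

We will also use the following open model. Put
$$\mathcal{R}_J=\{y\in\R^J\mid y^{-1}(0)\in K\},\qquad U_J=\mathcal{R}_J\cap(-\infty,0]^J.$$

\begin{lemma}
\label{open}
The inclusion $(R_J,R_J')\to(\mathcal{R}_J,\mathcal{R}_J-U_J)$ is a homotopy equivalence on both terms.
\end{lemma}

\begin{proof}
Cover $\mathcal{R}_J$ by the open sets $\R^F\times(\R-0)^{J-F}$ and $R_J$ by the subcomplexes $[-1,1]^F\times\{\pm1\}^{J-F}$, where $F\in K_J$. Intersecting them with $\{y_i>0\}$ and $\{y_i=1\}$ respectively gives covers of $\mathcal{R}_J-U_J$ and $R_J'$. On each finite intersection, the inclusion is a product of the homotopy equivalences $[-1,1]\subset\R$, $\{\pm1\}\subset\R-0$ and $\{1\}\subset(0,\infty)$. The claim follows from the gluing lemma.
\end{proof}

\section{Words and stable homotopy classes}
\label{words}

In this section we use the projections $e_\sigma$ to construct a stable homotopy class for each sequence of faces of $\Delta$ with disjoint supports. These classes play the role of a trivial Massey operation.

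Let $\emptyset\ne\sigma\in\Delta$, let $A$ be a simplicial complex on a finite set $E$, and let $V$ be an order preserving map from subsets of $E$ to subsets of $[m]-N_\sigma$. Define a simplicial complex on $P_\sigma\sqcup E$ by
$$L(\sigma,V,A)=\{G\sqcup x\mid G\subset P_\sigma,\ x\in A,\ T_\sigma\cup G\cup V(x)\in K\}.$$
Lemma \ref{model} gives equivalences
\begin{equation}
\label{zigzag}
\begin{aligned}
L(\sigma,V,A)^\sharp&\longleftarrow\tc_{G,x}\,\langle\Delta(T_\sigma\cup G\cup V(x))\rangle\wedge\chi_A(x)\\
&\longrightarrow\tc_x\,Q(P_\sigma,N_\sigma\cup V(x))\wedge\chi_A(x).
\end{aligned}
\end{equation}
The map $e_\sigma$ acts on the last space. We obtain an endomorphism of $\Pi_*(L(\sigma,V,A)^\sharp)$, which we also denote by $e_\sigma$.

\begin{lemma}
\label{operator}
\begin{enumerate}
\item If $A'\subset A$ and $V(x)\subset V'(x)$ for all $x$, then the collapse $L(\sigma,V,A)^\sharp\to L(\sigma,V',A')^\sharp$ commutes with $e_\sigma$. In particular, if the two complexes coincide, so do the two operators.
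\item If $V$ is constantly $\emptyset$, then $e_\sigma$ is the identity.
\item On $A_1*L(\sigma,V,A)=L(\sigma,V,A_1*A)$, where $V$ ignores the vertices of $A_1$, we have $e_\sigma(a\wedge\xi)=a\wedge e_\sigma\xi$.
\item Suppose that $N_\sigma\cap N_\tau=\emptyset$, that $\sigma\cup\tau\notin\Delta$, and that the values of $V$ avoid $N_\sigma\cup N_\tau$. For $G\subset P_\sigma$ and $H\subset P_\tau$ put
$$V_1(H\sqcup x)=T_\tau\cup H\cup V(x),\qquad V_2(G\sqcup x)=T_\sigma\cup G\cup V(x).$$
Then $L(\sigma,V_1,2^{P_\tau}*A)=L(\tau,V_2,2^{P_\sigma}*A)$, and $e_\sigma e_\tau=0$ for this complex.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (3) hold because \eqref{zigzag} and $e_\sigma$ are natural. In (2), the last space of \eqref{zigzag} is $Q(P_\sigma,N_\sigma)\wedge A^\sharp$, and we apply Lemma \ref{sphere}.

In (4), both complexes consist of the sets $G\sqcup H\sqcup x$ with $x\in A$ and $T_\sigma\cup G\cup T_\tau\cup H\cup V(x)\in K$. The two instances of \eqref{zigzag} have the same first map. Applying \eqref{quotient} to $H$ in the first instance and to $G$ in the second, we continue them by equivalences to
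$$\tc_x\,Q(P_\sigma\cup P_\tau,N_\sigma\cup N_\tau\cup V(x))\wedge\chi_A(x).$$
These equivalences commute with $e_\sigma$ and $e_\tau$ respectively. Both composites from the middle space of \eqref{zigzag} are the map \eqref{quotient} applied to $G\sqcup H$, so they agree. Hence both operators are induced by self-maps of the displayed space, where $e_\sigma e_\tau$ is constant.
\end{proof}

A \emph{word in $J\subset[m]$} is a sequence $w=(\sigma_1,\ldots,\sigma_k)$, $k\ge1$, of non-empty faces of $\Delta$ such that the sets $W_j=N_{\sigma_j}$ are disjoint subsets of $J$. We abbreviate $P_{\sigma_j},T_{\sigma_j},S_{\sigma_j}$ to $P_j,T_j,S_j$. With new points $g_1,\ldots,g_{k-1}$, put
$$E_w=P_1\sqcup\cdots\sqcup P_k\sqcup\{g_1,\ldots,g_{k-1}\}.$$
A subset $x\subset E_w$ divides $\{1,\ldots,k\}$ into intervals, called its \emph{blocks}, by the rule that $j$ and $j+1$ are in the same block if and only if $g_j\in x$. For a block $B$ put
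$$V_B(x)=\bigcup_{j\in B}\big(T_j\cup(x\cap P_j)\big).$$
Let $D_w$ be the simplicial complex on $E_w$ formed by those $x$ for which every $V_B(x)$ is a face of $K$. Let $S_w$ be its subcomplex, on the same set $E_w$, of faces containing no $g_j$. Then
$$S_w^\sharp=S_1^\sharp\wedge\cdots\wedge S_k^\sharp\wedge S^{k-1}$$
has the homology of a sphere of dimension $h_w=\sum_j|\sigma_j|+k-1$. We call a class in $\Pi_{h_w}(D_w^\sharp)$ or in $\widetilde{H}_{h_w}(D_w^\sharp)$ \emph{admissible} if it collapses to a generator of $\Pi_{h_w}(S_w^\sharp)\cong\widetilde{H}_{h_w}(S_w^\sharp)\cong\Lambda$.

\begin{proposition}
\label{stable}
If $K$ satisfies condition {\rm(2)} of Theorem \ref{main}, then every word $w$ has an admissible class in $\Pi_{h_w}(D_w^\sharp)$.
\end{proposition}

\begin{proof}
We induct on $k$. For $k=1$ we have $D_w=S_w$. Let $k\ge2$, and put $w'=(\sigma_2,\ldots,\sigma_k)$, keeping the indices. For $x\subset E_{w'}-P_2$, let $B(x)$ be the block containing $2$, and put $V(x)=V_{B(x)}(x)-T_2$. Let $A$ be the simplicial complex of those $x$ for which $V(x)$ and all $V_B(x)$ with $B\ne B(x)$ are faces of $K$. Let $A_0$ consist of the faces of $A$ containing no $g_j$. Then
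$$D_{w'}=L(\sigma_2,V,A),\qquad S_{w'}=L(\sigma_2,V,A_0)=L(\sigma_2,\emptyset,A_0).$$
Take an admissible stable class $\xi'$ for $w'$. By Lemma \ref{operator} (1) and (2), the class $e_{\sigma_2}\xi'$ is also admissible.

Let $\dl$ and $\lk$ be the deletion and the link of $g_1$ in $D_w$, and let $\iota\colon\dl^\sharp\to\lk^\sharp$ be the collapse. Define $V_1,V_2$ as in Lemma \ref{operator} (4) for $(\sigma,\tau)=(\sigma_1,\sigma_2)$. Then
\begin{align*}
\dl&=L(\sigma_1,\emptyset,D_{w'})=L(\sigma_2,V,S_1*A)=S_1*D_{w'},\\
\lk&=L(\sigma_1,V_1,D_{w'})=L(\sigma_2,V_2,S_1*A).
\end{align*}
By Lemma \ref{operator} (1) and (2), the map $\iota_*$ commutes with $e_{\sigma_1}$ and $e_{\sigma_2}$, and $e_{\sigma_1}$ is the identity on $\Pi_*(\dl^\sharp)$.

Replacing $D_{w'}$ by $2^{P_2}*A$ and $S_1*A$ by $2^{P_1}*A$ in the two descriptions of $\lk$ does not change the complex. By Lemma \ref{operator} (1), it does not change the operators either. Since $\sigma_1\cup\sigma_2\notin\Delta$ by Proposition \ref{gcd}, Lemma \ref{operator} (4) gives $e_{\sigma_1}e_{\sigma_2}=0$ on $\Pi_*(\lk^\sharp)$.

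Let $a$ generate $\Pi_{|\sigma_1|}(S_1^\sharp)$, and put $\eta=a\wedge e_{\sigma_2}\xi'=e_{\sigma_2}(a\wedge\xi')$, using Lemma \ref{operator} (3). Then
$$\iota_*\eta=\iota_*e_{\sigma_1}\eta=e_{\sigma_1}e_{\sigma_2}\iota_*(a\wedge\xi')=0.$$
As $D_w^\sharp$ is the mapping cone of $\iota$, the suspension of $\eta$ lifts along $D_w^\sharp\to\Sigma\,\dl^\sharp$. The collapse $D_w^\sharp\to S_w^\sharp$ factors through $\Sigma\,\dl^\sharp$, so any lift is admissible.
\end{proof}

\begin{corollary}
\label{missing}
If {\rm(2)} holds and $(\sigma_1,\sigma_2)$ is a word, then $T_1\cup T_2\cup G\notin K$ for some facet $G$ of $S_1*S_2$.
\end{corollary}

\begin{proof}
Otherwise $D_w$ is a cone with apex $g_1$ for this word $w$. Then $D_w^\sharp$ is contractible and has no admissible class.
\end{proof}

\section{Diagonal arrangements}
\label{diagonal}

In this section we turn the stable classes of Section \ref{words} into spherical classes in $R_J$. We assume throughout the section that $K$ satisfies (2) and is \emph{neighborly}, meaning that every minimal non-face has at least three elements. For $\emptyset\ne\sigma\in\Delta$ and $i\in\sigma$, we then have
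\begin{equation}
\label{two}
|N_\sigma|-|\sigma|\ge|N_i|-1\ge2,
\end{equation}
since each other vertex of $\sigma$ contributes an element outside $N_i$.

For $J\subset[m]$, put
$$C_J=\{y\in\R^J\mid y^{-1}(s)\in K\text{ for all }s\in\R\}.$$
This is the complement of finitely many linear subspaces of codimension at least two, so it is connected.

We write $\BM_*(Y)=\widetilde{H}_*(Y^+)$ for Borel-Moore homology. Classes can be pushed forward by proper maps and restricted to open subsets, and the same holds for $\Pi_*(Y^+)$. If $Y$ is closed in an open set $C\subset\R^n$ and both are finite unions of open polyhedral cones of various dimensions, Alexander duality gives natural isomorphisms
\begin{equation}
\label{duality}
\BM_{n-i}(Y)\cong H^i(C,C-Y),\qquad\pi^s_{n-i}(Y^+)\cong\pi_s^i(C,C-Y).
\end{equation}
They are compatible with the Hurewicz maps, and the first holds for arbitrary coefficients \cite[Part III, \S10]{A}.

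Let $w=(\sigma_1,\ldots,\sigma_k)$ be a word in $J$, and put $J_0=J-(W_1\cup\cdots\cup W_k)$. If $T_k\ne\emptyset$, let $\overline{O}_w=[0,\infty)^{E_w}$. If $T_k=\emptyset$, let $\overline{O}_w$ be the closed subset of $[0,\infty)^{E_w}$ on which some coordinate in $P_k$ vanishes. Put $O_w=\overline{O}_w\cap O(D_w)$.

\begin{lemma}
\label{lift}
The inclusion $O_w^+\to D_w^\sharp$ induces isomorphisms on $\Pi_{h_w}$ and $\widetilde{H}_{h_w}$.
\end{lemma}

\begin{proof}
We may assume $T_k=\emptyset$. The cofiber is $D^\sharp$, where $D=\{x\in D_w\mid x\cap P_k=\emptyset\}$. If $k\ge2$, then $D$ is a cone with apex $g_{k-1}$, so $D^\sharp$ is contractible. If $k=1$, then $D^\sharp$ is a sphere of dimension $|W_1|$, which is at least $h_w+2$ by \eqref{two}.
\end{proof}

We therefore regard admissible classes as classes of $O_w^+$. Define
$$\psi_w\colon\R\times\overline{O}_w\times\R^{J_0}\to\R^J,\qquad(s,z,u)\mapsto y,$$
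as follows. Put $s_1=s$ and $s_{j+1}=s_j+z_{g_j}$, and let
$$y_i=s_j\quad(i\in T_j),\qquad y_i=s_j-z_i\quad(i\in P_j),\qquad y_i=u_i\quad(i\in J_0).$$
This map is proper, because $\max_{W_1}y\le s_1\le\cdots\le s_k=\max_{W_k}y$. If $x$ is the zero set of $z$ and $B$ is a block of $x$, then $s_j$ has a constant value $s_B$ for $j\in B$, and
\begin{equation}
\label{level}
V_B(x)=\Big\{i\in\bigcup_{j\in B}W_j\Bigm| y_i=s_B\Big\}.
\end{equation}
Hence $\psi_w^{-1}(C_J)$ is an open subset of $\R\times O_w\times\R^{J_0}$. Given an admissible class $\rho\in\BM_{h_w}(O_w)$, restrict $[\R]\times\rho\times[\R^{J_0}]$ to this subset and push it forward. We obtain a class $c_w\in\BM_{|J|-d_w}(C_J)$, where
\begin{equation}
\label{degree}
d_w=\sum_{j=1}^k(|W_j|-|\sigma_j|-1)\ge k.
\end{equation}

To show that these classes form a basis, we introduce
$$U=\{y\in\R^J\mid y^{-1}(s)\in K\text{ for all }s\ge0\},\qquad C_J^>=C_J\cap(0,\infty)^J,\qquad U^-=U-C_J^>.$$
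The set $U$ is open. Translating along the diagonal shows that $U$ is contractible and that $C_J^>\subset C_J$ is a homotopy equivalence. So we may identify $\BM_*(C_J)$ with $\BM_*(C_J^>)$. For $W\subset J$ put
$$U_W=\{y\in U\mid y_i\le0\text{ if and only if }i\in W\}\cong O(K_W)\times C_{J-W}^>.$$
For $W=J$ this is the set $U_J$ of Section \ref{polyhedral}. The next proposition is a geometric form of Golod's resolution of the residue field \cite{G}.

\begin{proposition}
\label{Golod-basis}
Choose any admissible homology class for each word in $J$. Then the classes $c_w$ and the fundamental class form a basis of $\BM_*(C_J)$. If $J\ne\emptyset$, then $\BM_*(U_J)\to\BM_*(U^-)$ is a split injection of free modules.
\end{proposition}

\begin{proof}
We induct on $|J|$, the case $J=\emptyset$ being trivial. Since $U$ is contractible, $\BM_*(U)$ is generated by the fundamental class. So the boundary map $\partial\colon\BM_*(C_J^>)\to\BM_{*-1}(U^-)$ is onto, and its kernel is generated by the fundamental class of $C_J^>$. We must show that the classes $\partial c_w$ form a basis.

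Fix $w$, with admissible class $\rho$. Let $M$ be the part of $\psi_w^{-1}(U)$ where $s\ge0$, and let $M_0$ be the part where $s=0$. By \eqref{level}, $M$ is an open subset of $[0,\infty)\times O_w\times\R^{J_0}$. The map $\psi_w\colon(M,M_0)\to(U,U^-)$ is proper, and $\psi_w^{-1}(C_J^>)\subset M-M_0$. By naturality of boundary maps, $\partial c_w$ is, up to sign, the image in $\BM_*(U^-)$ of
$$b_w=(\psi_w)_*\big((\rho\times[\R^{J_0}])|_{M_0}\big)\in\BM_*\big(\{y\in U\mid y_i\le0\text{ for }i\in W_1\}\big).$$

We compute the restriction of $b_w$ to the open subset $U_{W_1}$. If $k=1$, it is a unit multiple of $[\sigma_1]\times[C^>_{J-W_1}]$, by the definition of $[\sigma_1]$.

Let $k\ge2$ and $w'=(\sigma_2,\ldots,\sigma_k)$. On $M_0\cap\psi_w^{-1}(U_{W_1})$ we have $z_{g_1}=s_2\ge\max_{W_2}y>0$. The open subset of $O_w$ where $z_{g_1}>0$ is $O(S_1)\times(0,\infty)\times O_{w'}$. By the K\"unneth theorem, $\rho$ restricts there to $a\times[(0,\infty)]\times\rho'$, where $a$ is the generator defining $[\sigma_1]$ and $\rho'$ is admissible for $w'$. On this subset, $\psi_w(0,-,-)$ is the product of the embedding $O(S_1)\to O(K_{W_1})$ and $\psi_{w'}$, the coordinate $z_{g_1}$ serving as the first variable of $\psi_{w'}$. So $b_w$ restricts to $\pm[\sigma_1]\times c_{w'}$, where $c_{w'}$ is defined by $\rho'$.

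For fixed $\sigma_1$, the tails $w'$ run over all words in $J-W_1$. By the induction hypothesis and Lemma \ref{basis}, the restrictions of the classes $b_w$ with $W_1=W$ form a basis of $\BM_*(U_W)$.

Now filter $U^-$ by the closed sets $U^l=\bigcup_{|W|\ge l}U_W$, $l\ge1$. The difference $U^l-U^{l+1}$ is the disjoint union of the $U_W$ with $|W|=l$. We have just lifted a basis of $\BM_*(U^l-U^{l+1})$ to $\BM_*(U^l)$. So the long exact sequences of the filtration split, and the $\partial c_w$ form a basis of $\BM_*(U^-)$. The splitting also gives the last assertion, since $U_J=U^{|J|}$.
\end{proof}

From now on, we define $c_w$ by the Hurewicz image of an admissible stable class $\xi_w$, which exists by Proposition \ref{stable}. After multiplying $\xi_w$ by a unit of $\Lambda$, we may assume $\xi_w\in\pi^s_{h_w}(O_w^+)$.

\begin{proposition}
\label{desuspend}
There is a map $\Sigma C_J\to S^{d_w+1}$ which pulls back a generator of the top cohomology to the suspension of the Poincar\'e dual of $c_w$.
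\end{proposition}

\begin{proof}
Put $d=d_w$. For $y\in\R^J$, let $\mu_j=\max_{W_j}y$ and $G_j=\{i\in W_j\mid y_i=\mu_j\}$. Define
\begin{align*}
\widehat{C}&=\Big\{y\in\R^J\Bigm|\bigcup_{\mu_j=s}G_j\in K\text{ for all }s\in\R\Big\},\\
Y&=\{y\in\widehat{C}\mid T_j\subset G_j\text{ for all }j\}.
\end{align*}
Then $\widehat{C}$ is an open set containing $C_J$, and $Y$ is closed in $\widehat{C}$.

Let $y=\psi_w(s,z,u)\in\widehat{C}$. Then $\mu_j\le s_j$, with equality if $T_j\ne\emptyset$, so $y\in Y$. The set \eqref{level} is the union of the $G_j$ with $j\in B$ and $\mu_j=s_B$, so it is a face of $K$. Thus $\psi_w^{-1}(\widehat{C})$ is open in $\R\times O_w\times\R^{J_0}$ and maps properly to $Y$. By restriction, push forward and \eqref{duality}, the class $\xi_w$ gives an element of $\pi_s^d(\widehat{C},\widehat{C}-Y)$. The associated cohomology class restricts on $C_J$ to the dual of $c_w$.

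Divide $Y$ into relatively open convex cones by fixing the sets $G_j$ and the weak ordering of $\mu_1,\ldots,\mu_k$. These cones are the cells of $Y^+$ other than the basepoint. On $Y$ we have $G_j-T_j\in S_j$, so $|G_j|\le|W_j|-|\sigma_j|$ by Lemma \ref{sphere}. Hence each cone has codimension at most
$$\sum_j(|G_j|-1)+k-1\le d+k-1\le2d-1,$$
by \eqref{degree}. By \eqref{duality}, the cohomology of $(\widehat{C},\widehat{C}-Y)$ with any constant coefficients vanishes in degrees greater than $2d-1$.

Represent our class by a map $(\widehat{C},\widehat{C}-Y)\to(\Omega^\infty\Sigma^\infty S^d,*)$. By the Freudenthal theorem, the loop map $\Omega S^{d+1}\to\Omega^\infty\Sigma^\infty S^d$ has a $(2d-1)$-connected fiber. So the obstructions to lifting our map to $\Omega S^{d+1}$ lie in untwisted cohomology groups of degree at least $2d+1$, and they vanish. The adjoint of a lift, restricted to $\Sigma C_J$, is the required map.
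\end{proof}

\begin{theorem}
\label{spherical}
Let $K$ be neighborly and satisfy {\rm(2)}, and let $J\ne\emptyset$. Then $\Sigma C_J$ is $\Lambda$-locally a wedge of spheres, and the composite
$$\pi_*(R_J)\otimes\Lambda\to\widetilde{H}_*(R_J)\to H_*(R_J,R_J')$$
is onto.
\end{theorem}

\begin{proof}
Adding the maps of Proposition \ref{desuspend} along the suspension coordinate gives a map $\Sigma C_J\to\bigvee_wS^{d_w+1}$ of simply connected spaces. It is an equivalence by Proposition \ref{Golod-basis}. This proves the first assertion, and it shows that $\pi_*(\Sigma C_J)\otimes\Lambda\to\widetilde{H}_*(\Sigma C_J)$ is onto.

By \eqref{duality} and excision, the split injection of Proposition \ref{Golod-basis} is the restriction $H^*(\mathcal{R}_J,\mathcal{R}_J-U_J)\to H^*(U,C_J^>)$. Both modules are free of finite rank, so
$$H_*(U,C_J^>)\to H_*(\mathcal{R}_J,\mathcal{R}_J-U_J)$$
is onto. This map factors through the inclusion $(U,C_J^>)\to(\mathcal{R}_J,(0,\infty)^J)$. Since $U$ and $(0,\infty)^J$ are contractible, this inclusion induces a map $\Sigma C_J\to\mathcal{R}_J$ of mapping cones. So $H_*(\mathcal{R}_J,\mathcal{R}_J-U_J)$ is spanned by spherical classes of $\mathcal{R}_J$, and Lemma \ref{open} finishes the proof.
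\end{proof}

\section{Proof of Theorems \ref{main} and \ref{local}}

We first dispose of ghost vertices. Suppose that (2) holds and that $\{v\}$ is a minimal non-face. If $N$ were another one, then $N\cup\{v\}$ would contain no third. So $\{v\}$ is the only minimal non-face. Then $\Z_K(C\underline{X},\underline{X})\simeq X_v$, and $K_J$ is a non-empty simplex for every non-empty $J\ne\{v\}$. All the conditions in both theorems hold in this case, and so does \eqref{formula}. Hence, when assuming (2), we may suppose that $K$ has no ghost vertex.

We will use the following consequence of the exact sequence of a pair. If the cochains dual to some facets of a complex form a basis of its reduced integral cohomology, then deleting these facets leaves an acyclic complex.

\begin{theorem}
\label{trivial}
If $\Delta$ supports a minimal resolution of $\mathbb{Z}[K]$ and {\rm(2)} holds, then $\varphi_J$ is null homotopic for all $\emptyset\ne J\subset[m]$.
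\end{theorem}

\begin{proof}
We take $\Lambda=\mathbb{Z}$ and induct on $|J|$. The complex $K_J$ inherits the hypotheses, with $\Delta(J)$ in place of $\Delta$.

{\bf Case 1}: $K_J$ is neighborly. The space $R_J$ contains the $2$-skeleton of the cube. The space $R_J'$ lies in the contractible union of the facets $\{y_i=1\}$ of the cube and contains its $2$-skeleton. So both are simply connected.

The group $H_*(R_J,R_J')\cong\widetilde{H}_{*-1}(K_J)$ is free by Lemma \ref{basis}, and it is concentrated in degrees at least $2$. By Theorem \ref{spherical}, there is a map $Y\to R_J$ from a wedge of spheres which induces an isomorphism $\widetilde{H}_*(Y)\cong H_*(R_J,R_J')$. Then $R_J'\vee Y\to R_J$ is a homology isomorphism of simply connected complexes, and hence a homotopy equivalence. So the inclusion $R_J'\to R_J$ has a left homotopy inverse. Its composite with $\varphi_J$ is null homotopic, and therefore so is $\varphi_J$.

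{\bf Case 2}: $J$ contains a minimal non-face $N_l=\{a,b\}$. If $J=N_l$, then $\varphi_J$ maps two points into a connected space. Otherwise, put $I=J-N_l$ and
$$L=\partial N_l*K_I=(a*K_I)\cup(b*K_I)\supset K_J.$$
The two cones meet in $K_I$, and they meet $K_J$ in $K_{J-b}$ and $K_{J-a}$ respectively. By \eqref{restrict} and the induction hypothesis, $\varphi_J$ is null homotopic on each of $K_{J-b}$ and $K_{J-a}$. So it extends over each cone, and hence over $L$. It remains to show that the inclusion $K_J\to L$ is null homotopic.

For each $\tau\in\Delta$ with $N_\tau=I$, apply Corollary \ref{missing} to the word $(\{l\},\tau)$. We get a facet $F_\tau$ of $L$ which is not in $K$, and which is obtained by adding $a$ or $b$ to a facet of $K_I$ representing $[\tau]$. By Lemma \ref{basis}, the cochains dual to the $F_\tau$ form a basis of $\widetilde{H}^*(L)$. So $L_0=L-\{F_\tau\}_\tau$ is acyclic, and it contains $K_J$.

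The group $\pi_1(L_0)$ is perfect, while $\pi_1(L)$ is free because $L$ is a suspension. Hence $L_0\to L$ lifts to the universal cover of $L$. A map from an acyclic complex to a simply connected space is null homotopic by obstruction theory. Thus $K_J\to L$ is null homotopic.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{main}]
We have (1) $\Rightarrow$ (2) by Proposition \ref{gcd}, (2) $\Rightarrow$ (5) by Theorem \ref{trivial}, and (5) $\Rightarrow$ (4) by Theorem \ref{FWF}. Each of (3) and (4) makes $\Z_K$ a suspension, so it implies (1) by Theorem \ref{BBP}. It remains to deduce \eqref{formula}, and hence (3), from (2) and (4).

By Lemma \ref{basis}, $K_I$ is obtained from an acyclic complex by adding one facet with $|I|-|\sigma|$ vertices for each $\sigma\in\Delta$ with $N_\sigma=I$. The suspension of an acyclic complex is contractible. So $|\Sigma K_I|\simeq\bigvee_{N_\sigma=I}S^{|I|-|\sigma|}$, and \eqref{formula} follows from (4).
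\end{proof}

\begin{proof}
[Proof of Theorem \ref{local}]
Take $\Lambda=\mathbb{Z}_{(p)}$. If $\Z_K$ is $p$-locally a wedge of spheres, then its products and Massey products over $\Bbbk$ are trivial, so (1) holds by Theorem \ref{BBP}. Condition (1) implies (2) by Proposition \ref{gcd}.

Suppose that (2) holds. Let $K'$ be the double of $K$, that is, the complex on $[m]\times\{1,2\}$ with minimal non-faces $N_i\times\{1,2\}$. Identifying $D^2$ with $[-1,1]^2$ gives $\Z_K=\RZ_{K'}$. The complex $K'$ is neighborly and satisfies (2), and $\Delta$ supports a minimal resolution of $\Lambda[K']$ by Proposition \ref{criterion}. So Lemma \ref{basis} and Theorem \ref{spherical} apply to $K'$. They show that
$$H_*(\RZ_{K'}^i,\RZ_{K'}^{i-1})=\bigoplus_{|J|=i}H_*(R_J,R_J')$$
is free and is spanned by spherical classes of $\RZ_{K'}^i$. By induction on $i$, the module $\widetilde{H}_*(\Z_K)$ is free and has a basis of spherical classes. Since $\Z_K$ is simply connected, it is $p$-locally a wedge of spheres.
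\end{proof}

We finish with the two examples promised in the introduction.

\begin{example}
\label{RP2}
We use the nearly Scarf ideals of Peeva and Velasco \cite{PV}. Let $\Delta$ be a complex with $r\ge3$ vertices and no ghost vertex. Let $K$ have the non-empty faces $F$ of $\Delta$ as its vertices, and let its minimal non-faces be $N_i=\{F\mid i\notin F\}$.

If $V$ is a proper subset of the vertex set of $K$, then $\Delta(V)$ is the simplex on $\bigcap_{F\notin V}F$. If $i\in\sigma\in\Delta$ and $|\sigma|\ge2$, then the face $\sigma-i$ belongs to $N_\sigma$ but not to $N_{\sigma-i}$. By Proposition \ref{criterion}, $\Delta$ supports a minimal resolution of $\Bbbk[K]$ if and only if $\Delta$ is $\Bbbk$-acyclic. Any two $N_i$ meet, so (2) holds.

Now let $\Delta$ triangulate $\R P^2$. Then $K$ has a minimal simplicial resolution over every field of characteristic other than $2$. The facets $\{F\mid i\in F\}$ of the Alexander dual of $K$ have nerve $\Delta$, so the integral homology of $K$ has $2$-torsion. By \cite{BBCG}, so does that of $\Z_K$. Thus $\Z_K$ is not a wedge of spheres.
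\end{example}

\begin{example}
\label{pentagon}
De Stefani \cite{DS} showed that the gcd condition does not imply Golodness in general. The following example shows that this happens even with a minimal resolution supported on a polygon. Let $K$ be the complex on $[6]$ with minimal non-faces
$$12,\quad135,\quad356,\quad456,\quad246.$$
The disjoint pairs are $\{12,356\}$, $\{12,456\}$ and $\{135,246\}$. Their unions contain $135$, $246$ and $12$ respectively, so (2) holds.

Label the vertices of a pentagon by these five sets, in this cyclic order. For each $i\in[6]$, the labels omitting $i$ form an arc with at most three vertices, and any intersection of such arcs is an arc or is empty. The labels of the edges have four elements and the label of the $2$-cell has six. By the criterion of Bayer and Sturmfels \cite{BS}, the pentagon supports a minimal cellular resolution of $\mathbb{Z}[K]$.

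The triangles
$$156,\ 256,\ 145,\ 245,\ 146,\ 236,\ 346,\ 234$$
form a $2$-sphere in $K$. The cochains dual to the facet $1$ of $K_{12}$ and to the facet $56$ of $K_{3456}$ are cocycles. Their product in the Koszul homology is represented by the cochain dual to $156$ (see \cite[Section 4.5]{BP}), which takes the value $\pm1$ on this sphere. So $\Bbbk[K]$ is not Golod for any $\Bbbk$.
\end{example}

\begin{thebibliography}{BBCG}

\bibitem[A]{A} J.F. Adams, \emph{Stable Homotopy and Generalised Homology}, University of Chicago Press, 1974.

\bibitem[AB]{AB} S. Amelotte and B. Briggs, \emph{Homotopy types of moment-angle complexes associated to almost linear resolutions}, arXiv:2506.15457.

\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F.R. Cohen and S. Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

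\bibitem[BBP]{BBP} I.V. Baskakov, V.M. Buchstaber and T.E. Panov, \emph{Cellular cochain algebras and torus actions}, Russian Math. Surveys \textbf{59} (2004), 562--563.

\bibitem[BPS]{BPS} D. Bayer, I. Peeva and B. Sturmfels, \emph{Monomial resolutions}, Math. Res. Lett. \textbf{5} (1998), 31--46.

\bibitem[BS]{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem[BG]{BG} P. Beben and J. Grbi\'c, \emph{Configuration spaces and polyhedral products}, Adv. Math. \textbf{314} (2017), 378--425.

\bibitem[BP]{BP} V.M. Buchstaber and T.E. Panov, \emph{Toric Topology}, Math. Surveys Monogr. \textbf{204}, Amer. Math. Soc., 2015.

\bibitem[DS]{DS} A. De Stefani, \emph{Products of ideals may not be Golod}, J. Pure Appl. Algebra \textbf{220} (2016), 2289--2306.

\bibitem[D]{D} N. Dobrinskaya, \emph{Loops on polyhedral products and diagonal arrangements}, arXiv:0901.2871.

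\bibitem[F1]{F1} R. Frankhuizen, \emph{$A_\infty$-resolutions and the Golod property for monomial rings}, Algebr. Geom. Topol. \textbf{18} (2018), 3403--3424.

\bibitem[F2]{F2} R. Frankhuizen, \emph{Massey products and the Golod property for simplicially resolvable rings}, arXiv:1806.07887.

\bibitem[G]{G} E.S. Golod, \emph{On the homology of some local rings}, Soviet Math. Dokl. \textbf{3} (1962), 745--748.

\bibitem[IK1]{IK1} K. Iriye and D. Kishimoto, \emph{Fat-wedge filtration and decomposition of polyhedral products}, Kyoto J. Math. \textbf{59} (2019), 1--51.

\bibitem[IK2]{IK2} K. Iriye and D. Kishimoto, \emph{Golodness and polyhedral products of simplicial complexes with minimal Taylor resolutions}, arXiv:1506.01759.

\bibitem[IY]{IY} K. Iriye and T. Yano, \emph{A Golod complex with non-suspension moment-angle complex}, arXiv:1601.03472.

\bibitem[K]{K} L. Katth\"an, \emph{A non-Golod ring with a trivial product on its Koszul homology}, J. Algebra \textbf{479} (2017), 244--262.

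\bibitem[N]{N} I. Novik, \emph{Lyubeznik's resolution and rooted complexes}, J. Algebraic Combin. \textbf{16} (2002), 97--101.

\bibitem[PRW]{PRW} I. Peeva, V. Reiner and V. Welker, \emph{Cohomology of real diagonal subspace arrangements via resolutions}, Compositio Math. \textbf{117} (1999), 99--115.

\bibitem[PV]{PV} I. Peeva and M. Velasco, \emph{Frames and degenerations of monomial resolutions}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2029--2046.

\bibitem[T]{T} V. Tril, \emph{On the connection between coordinate and diagonal arrangement complements}, arXiv:2409.18001.

\end{thebibliography}

\end{document}
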